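# Calibrated and Rate-Optimal Detection of Peaks in Binary Merger Mass Distributions with KDE

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gravitational wave (GW) catalogs now contain more than 250 binary black hole mergers, but it is still unsettled which features of their mass distribution are true peaks. Existing significance estimates either simulate a parametric background, or use posterior or bootstrap fractions that carry no error guarantee. We propose a peak detection algorithm based on a kernel density estimate (KDE) of the event posteriors, in which each event's contribution to the KDE slope receives a closed-form correction. We prove a bound on its false alarm probability that holds at every catalog size, for every non-increasing background and for arbitrary event likelihoods. The bound accounts for selection effects and for the search over locations and bandwidths, and requires no mock catalogs. For Gaussian errors inversely proportional to the signal-to-noise ratio, the algorithm separates a narrow peak containing a fraction $\epsilon$ of events from a shoulder using of order $\epsilon^{-3}\ln(1/\epsilon)$ detections. We prove that no test can improve on this order, and that any test using only point estimates needs at least of order $\epsilon^{-9/2}$ detections. The results are analytic; we do not reanalyse GW data.

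## I. INTRODUCTION

The fifth LIGO–Virgo–KAGRA catalog, GWTC-5, provides 259 confident binary black hole (BBH) mergers for population studies [1, 2]. Their primary mass distribution has a maximum near $10\,M_\odot$ and a second feature near $35\,M_\odot$. The latter could be a local peak, or only a steepening of a falling distribution. The two possibilities call for different astrophysical explanations.

Sadiq, Dent and Wysocki [3] gave a frequentist significance for this feature. They applied an adaptive KDE to median masses and compared its most prominent peak with those in mock catalogs drawn from truncated power laws. They found $3.6\sigma$ for GWTC-2 and $3.0\sigma$ for GWTC-3, falling to $2.9\sigma$ and $2.3\sigma$ when approximate mass errors were added to the mock catalogs. Farah et al. [4] later calibrated a hierarchical analysis on simulated catalogs. Such significances apply to the simulated family of backgrounds and the simulated error model.

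More flexible reconstructions are now available. The iterative KDE [5, 6] treats measurement errors self-consistently and assesses features by bootstrap. Heinzel and Mould [2] compare the inferred rate in adjacent mass windows, and point out that their tests are not calibrated significances because the windows were chosen after inspecting the population.

In statistics, scans of a KDE slope go back to Chaudhuri and Marron [7]. Dümbgen and Walther [8] gave a finite-sample multiscale test for error-free data. Extensions to noisy data [9, 10] assume additive errors of known distribution and are calibrated asymptotically. Universal inference [11] is valid for general likelihoods, but requires a global fit over the null hypothesis.

In this paper we construct a local test that is valid at any sample size and for any error distribution. Its null hypothesis contains every non-increasing background in a mass window, with an arbitrary population outside. We also show that this generality costs only a constant factor in the number of detections needed for narrow peaks, in a standard idealization of GW errors. To our knowledge no earlier test has both properties.

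Two ingredients are known: taking the worst case over a null hypothesis to obtain a valid statistic [12], and the dominant role of the most precise measurements at small scales [13]. The new step is a worst case that can be taken one event at a time, in closed form, with negligible loss for well-measured events.

In Section II we define a KDE that accounts for selection effects. Section III gives the algorithm and its false alarm probability (FAP), and Section IV bounds its sensitivity. In Section V we find how many detections are necessary and sufficient to establish a peak. We conclude in Section VI.

## II. RECONSTRUCTION METHOD

### A. Application to GW observations

Let $u$ be a mass parameter with a bounded range, and $R(u)$ the merger rate density. Let $L(d|u)$ be the likelihood of data $d$, integrated over the other source parameters with a specified conditional distribution. Section III C relaxes this specification.

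We consider the events whose data fall in a set $\mathcal D$. This may be the whole catalog, or the part above a higher threshold in signal-to-noise ratio (SNR). These events form a Poisson process with intensity $\int L(d|u)R(u)\,du$ [14]. With this normalization the sensitive volume-time is $V(u)=\int_{\mathcal D}L(d|u)\,dd$, which we assume positive. The expected number of events is $N_{\mathcal D}=\int RV\,du$.

We measure peaks relative to a fixed reference $R_0(u)>0$. A constant $R_0$ corresponds to local maxima of the rate itself, and a power law to excesses over that power law. Define

$$
t(u)=\frac{\int^{u}R_0V\,du'}{\int R_0V\,du'},\qquad f(t)=\frac{R(u)}{R_0(u)}\,\frac{\int R_0V\,du'}{\int RV\,du'} .\tag{1}
$$

Then $f$ is the probability density of $t\in[0,1]$ among selected sources. It rises and falls exactly where $R/R_0$ does.

Let $\pi_d(t)$ be the event posterior for the prior $R_0$, expressed as a density in $t$, and write $\langle\phi\rangle_d=\int_0^1\phi\,\pi_d\,dt$. Let $p_f(d)$ be the density of the data of a selected event, and $p_0(d)$ its value for $f\equiv1$. Bayes' theorem gives $p_0(d)\pi_d(t)=L(d|u)/V(u)$, which is the density of $d$ for a selected source at $t$. Therefore

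$$
\int_{\mathcal D}p_0(d)\,\pi_d(t)\,dd=1\quad\text{for all }t,\qquad p_f(d)=p_0(d)\,\langle f\rangle_d .\tag{2}
$$

These are the only properties of the measurement process needed to bound the FAP.

### B. The KDE slope and its bias

Choose a window $W=[A,B]\subset[0,1]$ and a function $g$, vanishing outside $W$, such that

$$
|g|\le\tfrac12,\qquad H(a)\equiv-\int_A^a g\,dt\ge0\quad\text{for all }a\in W.\tag{3}
$$

The main example is minus the derivative of a symmetric smoothing kernel. The coefficient $c(d)=\langle g\rangle_d$ is then the contribution of one event to the slope of a KDE of the posteriors.

If $f\equiv1$, the average of the posteriors is flat in expectation, by Eq. (2). This fact underlies posterior predictive checks [15]. However, the average need not decrease when $f$ does.

For example, suppose the data reveal only whether a source is in the middle third of $[0,1]$. If $f$ takes the values $(2,\frac12,\frac12)$ on the three thirds, the expected average takes the values $(\frac54,\frac12,\frac54)$. A large catalog would then show a highly significant, spurious rise. Some correction of $c(d)$ is therefore necessary.

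## III. DETECTION OF MASS FUNCTION PEAKS

### A. Peak detection algorithm

A peak differs from a shoulder in that the rate rises somewhere, so our basic test is for a rise in $W$. Besides $g$, fix a tolerance $\eta>0$ and functions $\kappa_a\ge0$ with $\int_0^1\kappa_a\,dt\le1$, one for each $a\in W$. Section IV A gives a specific choice. The algorithm is as follows:

- Compute $\pi_d$ and $c(d)$ for each event in $\mathcal D$.
- Define the event's score $s(d)$ as the largest number $s\le c(d)$ that satisfies

$$
s\int_A^a\pi_d\,dt\le\int_A^a g\,\pi_d\,dt+H(a)\langle\kappa_a\rangle_d+\eta\,(a-A)\quad\text{for all }a\in W,\tag{4}
$$

$$
s\,\pi_d(t)\le\eta\quad\text{for almost all }t\notin W.\tag{5}
$$

- With $v_i=2[s(d_i)-\eta]/(1+2\eta)$, compute the detection statistic

$$
T=\max_{0\le\lambda\le1}\sum_i\ln(1+\lambda v_i).\tag{6}
$$

- Report $e^{-T}$ as the FAP of a rise in $W$. To test for a fall, reflect $t\to1-t$.

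Each constraint bounds $s$ by an explicit ratio, so the score is a minimum of one-dimensional quantities. The value $s=-1/2$ always satisfies the constraints; hence $|s|\le1/2$ and $v_i\ge-1$.

Equation (4) guards against a population that ends abruptly at $a$. Such a step lowers the mean slope by $H(a)$, and the term containing $\kappa_a$ spends this deficit to cover measurement errors. Equation (5) guards against sources that scatter into the window from outside.

For small $v_i$ with positive sum, $\sqrt{2T}\approx\sum v_i/(\sum v_i^2)^{1/2}$. Thus $T$ is a counterpart of the ratio of peak height to KDE uncertainty used in [3].

### B. False alarm probability

**Theorem 1.** *Suppose that $R/R_0$ is non-increasing on $W$. Then $\mathbb E[s]\le\eta$, and for every $\tau>0$,*

$$
\Pr(T\ge\tau)\le e^{-\tau}.
$$

*This holds for any likelihood $L$, any expected number of events, and any population outside $W$.*

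*Proof.* A non-increasing function is a mixture of steps (Khinchine's representation). Thus, almost everywhere on $W$, we have $f=\int\mathbf 1_{(A,a]}\,\nu(da)$ for a positive measure $\nu$, with $\int(a-A)\,\nu(da)=\int_Wf$.

Integrate Eq. (4) against $\nu$, integrate Eq. (5) against $f$ outside $W$, and add. Since $\int_0^1 f=1$, the tolerance terms sum to $\eta$, giving

$$
s(d)\langle f\rangle_d\le\eta+\int\nu(da)\left[\int_A^ag\,\pi_d\,dt+H(a)\langle\kappa_a\rangle_d\right].
$$

Now multiply by $p_0(d)$ and integrate over $\mathcal D$. All terms are absolutely integrable, because $|g|\le1/2$ and $H(a)\le(a-A)/2$. By Eq. (2) the left side becomes $\mathbb E[s]$, and the bracket becomes

$$
-H(a)+H(a)\int_0^1\kappa_a\,dt\le0 .
$$

Hence $\mathbb E[s]\le\eta$.

Given the number of events, the variables $X_i=1+v_i=(1+2s_i)/(1+2\eta)$ are therefore independent and non-negative, with mean at most 1. For any such variables, Ming et al. [16] prove that

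$$
\Pr\Big(\sup_{0\le\lambda\le1}\prod_i(1-\lambda+\lambda X_i)\ge x\Big)\le\frac1x\quad\text{for all }x>0.
$$

Taking $x=e^\tau$ completes the proof. ∎

For constant $R_0$ and a window above the minimum mass, the null hypothesis includes every decreasing power law, with any upper cutoff and any number of breaks. A poor choice of $g$, $\kappa_a$ or $\eta$ can reduce sensitivity, but cannot invalidate the FAP.

### C. Multiple features and uncertain inputs

To scan over windows, bandwidths, directions and SNR thresholds, fix a countable list of tests with weights $\omega_j$ satisfying $\sum_j\omega_j\le1$. Declare the rise or fall of test $j$ when

$$
T_j\ge\ln\frac1{\omega_j\alpha}.\tag{7}
$$

By the union bound, all declarations are correct with probability at least $1-\alpha$. Windows may thus be picked from the list after inspecting the data.

For continuous $R/R_0$, a declared rise followed by a fall in a disjoint window establishes a local maximum. The opposite order establishes a dip, and alternating sequences give a lower confidence bound on the number of peaks. This supplies the extensions to gaps and multiple features suggested in [3].

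Three kinds of imperfect input can be accommodated:

- If the conditional distribution of the other parameters is known only to lie in some family, use the smallest $T$ over that family. It cannot exceed the value for the true member.
- Any numerical lower bound on $s$, truncated below at $-1/2$, may replace $s$.
- If $t$ is built from an estimate $\hat V$ with $|V/\hat V-1|\le\zeta<1$, replace $\eta$ by $[\zeta+(1+\zeta)\eta]/(1-\zeta)$ in the definition of $v_i$.

To verify the last point, note that the first integral in Eq. (2) becomes $V/\hat V$. In the proof, the integrated bracket is then at most $\zeta(a-A)$ and the tolerance term is at most $(1+\zeta)\eta$. The normalization of $p_0\langle f\rangle_d$ is at least $1-\zeta$.

## IV. SENSITIVITY OF THE ALGORITHM

### A. Choice of kernel and window

For a centre $t_0$, a bandwidth $h\le1$ and a tolerance $\eta\le1$, define

$$
z=\frac{t-t_0}{h},\qquad S(t)=\operatorname{sech}z,\qquad g_0(t)=S(t)\tanh z,\qquad \kappa_a(t)=\frac{e^{-|t-a|/h}}{2h}.
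$$

Take $W=[t_0-\ell,t_0+\ell]\subset[0,1]$, with $\ell$ determined by

$$
\delta\equiv e^{-\ell/2h}=h\eta/8 .\tag{8}
$$

In particular $\delta\le1/8$, $\eta\ge8\delta$ and $\ell>4h$.

Let $g$ be the restriction of $g_0$ to $W$. Since $g_0=-hS'$, we have $H(a)=h[S(a)-S(A)]\ge0$, and Eq. (3) holds. We will use the elementary bounds

$$
S\le2e^{-|z|},\qquad |g_0|\le S,\qquad|g_0'|\le S/h,\qquad S(t')\le S(t)\,e^{|t'-t|/h}.\tag{9}
$$

Write $c_0(d)=\langle g_0\rangle_d$ for the uncorrected KDE coefficient.

### B. Well-measured events

Put $r=h/12$. We call $\mathcal D$ *resolved at bandwidth $h$* if each event has a point estimate $x_d\in[0,1]$ such that

$$
\pi_d(t)\le r^{-1}e^{-|t-x_d|/r}\quad\text{whenever }|t-x_d|\ge r,\tag{10}
$$

and, for a selected source at any $t$,

$$
\Pr(|x_d-t|>y\mid t)\le e^{1-y/r}\quad\text{for all }y>0.\tag{11}
$$

These conditions concern only the tails. Posteriors may be skewed or multimodal, and errors may depend on mass.

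Both under the posterior and under the sampling distribution, $|t-x_d|$ is stochastically smaller than $r(1+E)$, where $E$ is a unit exponential variable. A sum of two such distances is thus stochastically smaller than $Y=r(2+E_1+E_2)$, with $E_1,E_2$ independent. Differentiating $\mathbb E[e^{\theta Y/r}]=e^{2\theta}/(1-\theta)^2$ at $\theta=1/12$ and $\theta=1/6$ gives

$$
\mathbb E[Ye^{Y/h}]\le h/2,\qquad \mathbb E[Ye^{2Y/h}]\le3h/4 .\tag{12}
$$

The next lemma shows that such events are almost unaffected by the correction.

**Lemma.** *If an event satisfies Eq. (10), then $|s(d)-c_0(d)|\le\eta$.*

*Proof.* Outside $W$ we have $S\le2\delta^2\le\eta$, so $|c-c_0|\le\eta$. It therefore suffices to show that $c_0-\eta$ satisfies Eqs. (4) and (5). We write $x=x_d$.

*Step 1: a covariance bound.* For $a\in[0,1]$, let

$$
C(a)=\int_0^a(c_0-g_0)\pi_d\,dt=\iint_{t\le a<t'}[g_0(t')-g_0(t)]\,\pi_d(t)\pi_d(t')\,dt\,dt'.
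$$

Put $y=|a-x|$ and $Y'=|t-x|+|t'-x|$. On the integration region, $Y'\ge t'-t$ and $Y'\ge y$. By Eq. (9),

$$
|g_0(t')-g_0(t)|\le\frac{S(a)}h\,Y'e^{Y'/h}\le\frac{S(a)}h\,e^{-y/h}\,Y'e^{2Y'/h}.
$$

By symmetry under $t\leftrightarrow t'$, the region carries at most half of the expectation of $Y'e^{2Y'/h}$. Equation (12) then gives $|C(a)|\le\frac38S(a)e^{-y/h}$.

On the other hand, $\langle|t-x|\rangle_d\le2r$. Jensen's inequality gives $\langle\kappa_a\rangle_d\ge e^{-y/h}e^{-1/6}/(2h)$. Since $e^{-1/6}>3/4$,

$$
|C(a)|\le hS(a)\langle\kappa_a\rangle_d .\tag{13}
$$

*Step 2: two classes of events.* Call the event peripheral if $|x-t_0|\ge\ell/2$. In that case

$$
c_0\le S(x)\langle e^{|t-x|/h}\rangle_d\le4\delta\le\eta/2,
$$

so $c_0-\eta<0$ and Eq. (5) holds.

Otherwise call the event central. Any $t$ with $|t-t_0|\ge\ell-h$ is then at a distance $y\ge\ell/2-h\ge h$ from $x$. For such $t$,

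$$
\pi_d(t)\le r^{-1}e^{-y/r}\le h^{-1}e^{-y/h}\le e\delta/h\le\eta .\tag{14}
$$

As $c_0\le1/2$, Eq. (5) holds again.

*Step 3: steps near the edge.* For $s=c_0-\eta$, Eq. (4) reads

$$
\int_A^a(c_0-\eta-g_0)\pi_d\,dt\le H(a)\langle\kappa_a\rangle_d+\eta(a-A).\tag{15}
$$

Suppose $a\le A+h$. Then $|g_0|\le2e\delta^2\le\eta/2$ on $[A,a]$. The integrand is non-positive for a peripheral event. For a central event it is at most $\eta$, by Eq. (14). Equation (15) follows in both cases.

*Step 4: all other steps.* Suppose $a>A+h$. The left side of Eq. (15) is at most $C(a)-C(A)$. Using Eq. (13), the identity $hS(a)=H(a)+hS(A)$, and $\kappa_a\le1/(2h)$, we find

$$
C(a)-C(A)\le H(a)\langle\kappa_a\rangle_d+S(A).
$$

Finally, $S(A)\le2\delta^2\le\eta h\le\eta(a-A)$. ∎

### C. Detection probability

**Theorem 2.** *Let $\mathcal D$ be resolved at bandwidth $h$. Suppose that $f=f_{\rm b}+P$ on $W$, where $0\le f_{\rm b}\le F$ and $f_{\rm b}$ has Lipschitz constant at most $K$. Let the peak $P\ge0$ have integral $\epsilon$ and support in $[t_0+h,t_0+2h]$. If*

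$$
Kh^2\le\epsilon/300,\qquad\eta\le\epsilon/300,\qquad Fh\le1,
$$

*then, for any $f$ outside $W$,*

$$
\Pr(T\le\tau)\le\exp\left[\tau-\frac{N_{\mathcal D}\,\epsilon^2}{3\times10^4\,(Fh+\epsilon)}\right].\tag{16}
$$

*The same holds for a dip $f=f_{\rm b}-P$ with $P$ supported in $[t_0-2h,t_0-h]$.*

Apart from the constant, the second term in the exponent is the squared significance of a counting experiment with error-free masses.

*Proof.* For a source at $t$, draw the data $d$ and then a posterior sample $t'$. Since $|t'-t|\le|t'-x_d|+|x_d-t|$, Eqs. (9) and (12) give

$$
\mathbb E\big[\,|c_0-g_0(t)|\;\big|\;t\big]\le\frac{S(t)}h\,\mathbb E[Ye^{Y/h}]\le\frac{S(t)}2 .
$$

In particular $\mathbb E[\,|c_0|\mid t]\le3S/2$. On the support of the peak, the response $\bar g(t)=\mathbb E[c_0\mid t]$ obeys

$$
\bar g\ge\operatorname{sech}(2)\,(\tanh1-\tfrac12)>\tfrac1{15}.
$$

Likewise $\bar g<-1/15$ on the support of the dip. Either feature thus contributes at least $\epsilon/15$ to $\mathbb E[c_0]=\int f\bar g\,dt$.

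We next bound the background. Equation (2) gives $\int_0^1\bar g=\int_0^1g_0=h[S(0)-S(1)]$, whose magnitude is at most $2h\delta^2$. The integral of $|\bar g|$ outside $W$ is at most $6h\delta^2$, so $|\int_W\bar g|\le8h\delta^2$. The remaining contributions to $\mathbb E[c_0]$ are then bounded in magnitude as follows:

- The constant part $f_{\rm b}(t_0)$ contributes at most $8Fh\delta^2\le8\delta^2$.
- The variation of $f_{\rm b}$ contributes at most $\frac32K\int|t-t_0|S\,dt\le6Kh^2$.
- Sources outside $W$ contribute at most $3\delta^2$.

Since $11\delta^2\le\eta$, the Lemma yields

$$
\mathbb E[s-\eta]\ge\frac{\epsilon}{15}-6Kh^2-3\eta\ge\frac{11\epsilon}{300}.
$$

As $\eta\le1/300$, it follows that $\mathbb E[v]\ge\mu\equiv\epsilon/14$.

For the second moment, $|c_0|\le1/2$ implies

$$
\mathbb E[c_0^2]\le\tfrac34\int Sf\,dt\le\tfrac34(\pi Fh+\epsilon+2\delta^2).
$$

The Lemma gives $v^2\le8c_0^2+32\eta^2$, so $\mathbb E[v^2]\le\Sigma\equiv19(Fh+\epsilon)$.

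Take $\lambda=\mu/(4\Sigma)\le1/2$. For $v\ge-1$ we have $(1+\lambda v)^{-1}\le1-\lambda v+2\lambda^2v^2$. Averaging over the Poisson process,

$$
\mathbb E[e^{-T}]\le\mathbb E\prod_i(1+\lambda v_i)^{-1}\le e^{-N_{\mathcal D}(\lambda\mu-2\lambda^2\Sigma)}=e^{-N_{\mathcal D}\mu^2/8\Sigma}.
$$

Markov's inequality and $8\cdot19\cdot14^2<3\times10^4$ give Eq. (16). ∎

## V. NUMBER OF DETECTIONS NEEDED TO ESTABLISH A PEAK

### A. Error model and optimal scaling

In a Euclidean universe the SNR $\rho$ of detections has density proportional to $\rho^{-4}$ [17]. Mock GW catalogs commonly assign Gaussian errors proportional to $1/\rho$ [18]. We idealize this by letting each event provide a pair $(x,\sigma)$ with

$$
x=t+\sigma\xi,\qquad p(\sigma)=3\sigma^2/\sigma_*^3\quad(0<\sigma<\sigma_*).\tag{17}
$$

Here $t\sim f$, the standard normal variable $\xi$, and $\sigma$ are independent. The expected catalog size is $N$. We fix $\sigma_*\le1/2$, $0<K\le2$ and a FAP $\alpha\in(0,1)$.

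Let $\mathcal A_\epsilon$ be the class of densities $f=f_{\rm b}+P$ on $[0,1]$ with the following properties:

- The background satisfies $0\le f_{\rm b}\le2$ and has Lipschitz constant at most $K$.
- The peak $P\ge0$ has integral $\epsilon$. It is supported in a subinterval of $[\frac14,\frac34]$ of length at most $\frac1{70}\sqrt{\epsilon/K}$.

The peak may have any shape and be arbitrarily narrow. A width limit of this order is unavoidable: a triangular bump of half-width $\sqrt{\epsilon/K}$ produces no rise on a background of slope $-K$. Define

$$
N_*=K\sigma_*^3\,\epsilon^{-3}\ln(1/\epsilon).\tag{18}
$$

**Theorem 3.** *There are absolute constants $C_1,c_1>0$ such that the following hold as $\epsilon\to0$.*

*(a) A single scan of the form (7), independent of $\epsilon$, $K$ and $\sigma_*$, declares a rise with probability tending to 1, uniformly over $\mathcal A_\epsilon$, if $N\ge C_1N_*$.*

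*(b) If $N\le c_1N_*$, every test with FAP at most $\alpha$ for non-increasing $f$ has detection probability at most $\alpha+o(1)$ for some member of $\mathcal A_\epsilon$. This remains true if the test is given the error model and the peak shape.*

*(c) For tests that use only the point estimates $x$, the conclusion of (b) holds whenever $N=o(\epsilon^{-9/2})$, even if the peak location is also given.*

Part (c) covers any statistic built from an adaptive KDE of point estimates, the approach of [3], however it is tuned or calibrated. For this task such a statistic needs more detections than our scan, by a factor at least of order $\epsilon^{-3/2}/\ln(1/\epsilon)$.

### B. Sensitivity of the scan

We first prove (a). Use all bandwidths $h=2^{-i}$ with $i\ge1$, tolerances $\eta=h^3$, and centres at multiples of $h/2$ for which the window fits in $[0,1]$. Test both directions and give each test the weight $h^2/4$. There are at most $4/h$ tests at bandwidth $h$, so the weights sum to at most 1.

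At bandwidth $h$, let $\mathcal D$ contain the events with $\sigma\le h/36=r/3$. This cut is independent of $t$, so it leaves the coordinate $t$ unchanged. For small $h$ it retains $N_{\mathcal D}=N(h/36\sigma_*)^3$ events on average.

To check that $\mathcal D$ is resolved, let $x_d$ be the point of $[0,1]$ nearest to $x$. Equation (11) follows from $|x_d-t|\le\sigma|\xi|$ and $\Pr(|\xi|>y)\le e^{-y^2/2}$.

The posterior is a truncated Gaussian with mode $x_d$. At distance $y/2$ from the mode its density is at most $2/y$. Between distances $y/2$ and $y$ it falls by a factor of at least $e^{3y^2/8\sigma^2}$. For $y=|t-x_d|\ge r$, therefore,

$$
\pi_d(t)\le\frac2r\,e^{-27y^2/8r^2}\le\frac1r\,e^{-y/r},
$$

which is Eq. (10).

Now put $h_*=\sqrt{\epsilon/300K}$ and consider the bandwidth with $h_*/2<h\le h_*$. The peak has width at most $h/2$, so it lies in $[t_0+h,t_0+2h]$ for one of the centres.

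For small $\epsilon$ this window fits in $[0,1]$, we have $\epsilon\le h$, and the hypotheses of Theorem 2 hold with $F=2$. The threshold $\ln(4/h^2\alpha)$ is at most $2\ln(1/\epsilon)$. By Eq. (16), the probability of missing the rise is at most

$$
\exp\left[2\ln(1/\epsilon)-\frac{cN\epsilon^3}{K\sigma_*^3}\right]
$$

for an absolute constant $c>0$. Choosing $C_1=3/c$ proves (a). ∎

### C. Limit for arbitrary tests

For (b) we use the second-moment method [19]. Below, $C$ and $c$ denote positive absolute constants that may change from line to line.

Take the decreasing density $f_0(t)=1+\frac K2(\frac12-t)$, which lies between $1/2$ and $3/2$. Fix a smooth function $\psi$ supported in $[-1,1]$, with unit integral and vanishing moments of orders 1, 2 and 3. Set

$$
h^2=2\|\psi'\|_\infty\,\epsilon/K,\qquad\psi_h(t)=\psi(t/h)/h .
$$

Since $\|\psi'\|_\infty\ge1$, any admissible peak is narrower than $h$.

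Place translates $P_j$ of the given peak at points $t_j\in[\frac13,\frac23]$ spaced by $h$. Their number $J$ is of order $\epsilon^{-1/2}$. Define

$$
D_j=P_j-P_j*\psi_h,\qquad f_j=f_0+D_j .
$$

The background $f_0-P_j*\psi_h$ has slope at most $K/2+\epsilon\|\psi'\|_\infty/h^2=K$ in magnitude. It differs from $f_0$ by $O(\sqrt\epsilon)$. Hence $f_j\in\mathcal A_\epsilon$ for small $\epsilon$.

The function $D_j$ is supported within $2h$ of $t_j$ and satisfies $\int|D_j|\le C\epsilon$. Its moments of orders 0 to 3 vanish. Let $\varphi_\sigma$ be the Gaussian error density and put $y=\max(|x-t_j|-2h,0)$. Bounding $\varphi_\sigma$ directly, and also by its fourth-order Taylor remainder, gives

$$
|D_j*\varphi_\sigma(x)|\le C\epsilon\min(\sigma^{-1},h^4\sigma^{-5})\,e^{-y^2/3\sigma^2}.\tag{19}
$$

Under $f_0$, the density of $x$ given $\sigma$ is $q_\sigma=f_0*\varphi_\sigma$. The range $[0,1]$ contains an interval of length $\sigma$ lying within distance $y+\sigma$ of $x$. Since $(y+\sigma)^2\le\frac76y^2+7\sigma^2$, we have $q_\sigma(x)\ge c\,e^{-7y^2/12\sigma^2}$. Thus

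$$
\frac{(D_j*\varphi_\sigma)^2}{q_\sigma}\le C\epsilon^2\min(\sigma^{-2},h^8\sigma^{-10})\,e^{-y^2/12\sigma^2}.
$$

We integrate this against $p(\sigma)$. For $|x-t_j|\le4h$ we drop the exponential. Otherwise we use the second argument of the minimum, together with $y\ge|x-t_j|/2$. The result is

$$
Q_j(x)\equiv\int p(\sigma)\frac{(D_j*\varphi_\sigma)^2}{q_\sigma}\,d\sigma\le\frac{C\epsilon^2h}{\sigma_*^3}\left(1+\frac{|x-t_j|}h\right)^{-7}.\tag{20}
$$

Let $\Lambda_j$ be the likelihood ratio of $f_j$ to $f_0$ for the whole catalog. For a Poisson process, $\mathbb E_{f_0}[\Lambda_j\Lambda_k]=e^{N\chi_{jk}}$, where

$$
\chi_{jk}=\iint p(\sigma)\frac{(D_j*\varphi_\sigma)(D_k*\varphi_\sigma)}{q_\sigma}\,d\sigma\,dx .
$$

The Cauchy–Schwarz inequality in $\sigma$ and Eq. (20) give

$$
|\chi_{jk}|\le\int\sqrt{Q_jQ_k}\,dx\le\frac{C\epsilon^3}{K\sigma_*^3}\,(1+|j-k|)^{-7/2}.
$$

If $N\le c_1N_*$ with $c_1$ small enough, then $N|\chi_{jk}|\le\frac14\ln(1/\epsilon)(1+|j-k|)^{-7/2}$. Using $e^a-1\le|a|e^{|a|}$, the average $\bar\Lambda=J^{-1}\sum_j\Lambda_j$ satisfies

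$$
\mathbb E_{f_0}[(\bar\Lambda-1)^2]=J^{-2}\sum_{j,k}\big(e^{N\chi_{jk}}-1\big)\le CJ^{-1}\epsilon^{-1/4}\ln(1/\epsilon)\to0 .
$$

The detection probability of any test, averaged over $j$, exceeds its FAP at $f_0$ by at most $\mathbb E_{f_0}|\bar\Lambda-1|$. This tends to zero, proving (b). ∎

### D. Limit for tests based on point estimates

For (c), fix one $j$. If $\sigma$ is discarded, the density of $x$ under $f_0$ is $\bar q=\int p(\sigma)q_\sigma\,d\sigma$. Under $f_j$ it changes by $\Delta=\int p(\sigma)\,D_j*\varphi_\sigma\,d\sigma$. Integrating Eq. (19) in the same two regions gives

$$
|\Delta(x)|\le\frac{C\epsilon h^2}{\sigma_*^3}\left(1+\frac{|x-t_j|}h\right)^{-2}.
$$

On $[0,1]$ we have $\bar q\ge c$, so this range contributes $O(\epsilon^2h^5)$ to $\chi=\int\Delta^2/\bar q\,dx$. Outside it, Cauchy–Schwarz gives $\Delta^2/\bar q\le Q_j$, which contributes $O(\epsilon^2h^8)$ by Eq. (20).

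Hence $\chi=O(\epsilon^{9/2})$. The variance of the catalog likelihood ratio under $f_0$ is $e^{N\chi}-1$, which tends to zero if $N=o(\epsilon^{-9/2})$. The argument used for (b) completes the proof. ∎

## VI. CONCLUSIONS

A peak significance obtained from mock catalogs depends on the background and the errors that were simulated. We have given a KDE-based statistic whose FAP is instead bounded for all non-increasing backgrounds and arbitrary event likelihoods, at every catalog size. It needs only the event posteriors and the selection function, and it gives simultaneous statements about several peaks and dips.

For errors that scale inversely with SNR, we have also determined the number of detections needed to distinguish a narrow peak from a shoulder. It is of order $K\sigma_*^3\epsilon^{-3}\ln(1/\epsilon)$. The algorithm attains this order without knowing the size, shape or position of the peak, whereas tests based on point estimates alone cannot.

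The results have several limitations. We have not applied the method to a catalog, and we claim no new significance for the $35\,M_\odot$ feature. The posterior densities must be known or bounded in their tails, which a finite set of samples does not by itself ensure. The conditional distribution of the other source parameters must lie in a specified family. Optimality is proved for the model of Eq. (17), and only up to constants. Those in Theorem 2 do not enter the FAP, but they are too large to guarantee sensitivity at present catalog sizes.

Since Theorem 1 holds for any admissible $g$, $\kappa_a$ and $\eta$, these can be tuned on simulations without affecting the FAP. Such tuning, and an extension to features in several source parameters, are the natural next steps.

## REFERENCES

[1] LIGO Scientific, Virgo and KAGRA Collaborations, "GWTC-5.0: Population Properties of Merging Compact Binaries," arXiv:2605.27226.

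[2] J. Heinzel and M. Mould, "Equal and unequal-mass subpopulations of binary black holes with distinct spins," arXiv:2612.18144.

[3] J. Sadiq, T. Dent and D. Wysocki, Phys. Rev. D **105**, 123014 (2022), arXiv:2112.12659.

[4] A. M. Farah et al., Astrophys. J. **955**, 107 (2023), arXiv:2301.00834.

[5] J. Sadiq, T. Dent and M. Gieles, Astrophys. J. **960**, 65 (2024).

[6] T. Dent, J. Sadiq, A. Lorenzo-Medina, J. Calderón Bustillo and A. Lundgren, "A three-dimensional atlas of the binary black hole population after GWTC-5," arXiv:2612.27030.

[7] P. Chaudhuri and J. S. Marron, J. Am. Stat. Assoc. **94**, 807 (1999).

[8] L. Dümbgen and G. Walther, Ann. Stat. **36**, 1758 (2008).

[9] J. Schmidt-Hieber, A. Munk and L. Dümbgen, Ann. Stat. **41**, 1299 (2013).

[10] K. Eckle, N. Bissantz and H. Dette, "Multiscale inference for multivariate deconvolution," arXiv:1611.05201.

[11] L. Wasserman, A. Ramdas and S. Balakrishnan, Proc. Natl. Acad. Sci. USA **117**, 16880 (2020).

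[12] A. Ramdas, P. Grünwald, V. Vovk and G. Shafer, Stat. Sci. **38**, 576 (2023).

[13] A. Delaigle and A. Meister, Bernoulli **14**, 562 (2008), arXiv:0805.2216.

[14] I. Mandel, W. M. Farr and J. R. Gair, Mon. Not. R. Astron. Soc. **486**, 1086 (2019).

[15] M. Fishbach, W. M. Farr and D. E. Holz, Astrophys. J. Lett. **891**, L31 (2020).

[16] J. Ming, A. Ramdas, Y. Shen, R. Wang and I. Waudby-Smith, "Combining e-values using demi-supermartingales," arXiv:2603.10329, Section 3.

[17] B. F. Schutz, Class. Quantum Grav. **28**, 125023 (2011).

[18] M. Fishbach, D. E. Holz and W. M. Farr, Astrophys. J. Lett. **863**, L41 (2018).

[19] Yu. I. Ingster and I. A. Suslina, *Nonparametric Goodness-of-Fit Testing Under Gaussian Models* (Springer, 2003).
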